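# Shalika models of non-generic representations of p-adic GL(2m)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the highest derivative of an irreducible representation with a Shalika model again has one. Conversely, a self-dual irreducible representation has a Shalika model if neither its Langlands parameter nor that of its highest derivative has an irreducible orthogonal summand. This classifies the representations with a Shalika model in the unitary dual, and among all representations with regular Zelevinsky parameter. The main tool is the grading of the quiver Hecke algebra.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, $\psi$ a nontrivial character of $F$, $G_n=GL_n(F)$ and $\nu=|\det|$. The Shalika subgroup $S=S_{2m}$ of $G_{2m}$ consists of the matrices $\begin{pmatrix}g&gx\\&g\end{pmatrix}$, and carries the character $\Theta=\psi(\operatorname{tr}x)$. Call a smooth representation $\pi$ *distinguished* if $\operatorname{Hom}_S(\pi,\Theta)\ne0$. The trivial representation of $G_0$ is distinguished, and no representation of $G_{2m+1}$ is.

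### Previous results

Jacquet and Rallis [JR] proved that an irreducible distinguished representation is self-dual, has a unique Shalika functional up to scalars, and has a linear period. Matringe [M1] proved that products of distinguished representations are distinguished. He deduced that a *generic* $\pi$ is distinguished exactly when its Langlands parameter $\phi_\pi$ is symplectic. This criterion fails for the trivial representation of $G_2$.

To my knowledge, the best results beyond the generic case are these.

- Harshitha and Venketasubramanian [HV] found Shalika models for a family of non-generic constituents of products of two characters.
- Yang [Y] classified the unitary representations with a linear period. By [Ga] and [FSX], this determines Shalika models of unitary $\pi$ when $L(s,\pi)$ has no pole at $1/2$.
- The analogous problem for Galois periods was solved for unitary representations in [M3] and for ladder representations in [Gu].

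### New results

Write $\pi^{[i]}=\nu^{1/2}\pi^{(i)}$ for the shifted Bernstein–Zelevinsky derivatives. For irreducible $\pi$, let $\pi^-$ be the highest nonzero one. It is irreducible.

**Theorem A.** *If $\pi$ is irreducible and distinguished, then so is $\pi^-$. Consequently*

$$\text{the parameters of }\pi,\ \pi^-,\ \pi^{--},\dots\text{ are all symplectic.}\tag{Sp}$$

**Theorem B.** *Let $\pi$ be irreducible and self-dual. If $\phi_\pi\oplus\phi_{\pi^-}$ has no irreducible orthogonal summand, then $\pi$ is distinguished.*

The hypothesis can be read off the Zelevinsky multisegment $\mathfrak n$ of $\pi$. A self-dual cuspidal line is a set $\{\nu^i\rho:i\in I\}$, where $\rho$ is self-dual cuspidal and $I$ is $\mathbb Z$ or $\frac12+\mathbb Z$. Count the segments of $\mathfrak n$ on this line with multiplicity. Let $c(\mathfrak n)$ be the number of the form $[-a,a]$. Let $w(\mathfrak n)$ be the largest length of a chain $\Delta_1\subseteq\dots\subseteq\Delta_w$ of segments meeting $[-\frac12,\frac12]$. The *defect* of $\mathfrak n$ on the line is

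$$e(\mathfrak n)=\begin{cases}c(\mathfrak n)&\text{if }\phi_\rho\text{ is orthogonal},\\ w(\mathfrak n)-c(\mathfrak n)&\text{if }\phi_\rho\text{ is symplectic}.\end{cases}$$

We show in §5 that the hypothesis of Theorem B means that all defects vanish.

Call $\pi$ *regular* if no two segments of $\mathfrak n$ have the same last element. Ladder representations are a special case.

**Theorem C.** *Let $\pi$ be irreducible, and assume one of the following:*

1. *$\pi$ is unitary;*
2. *$\pi$ is regular;*
3. *no irreducible orthogonal summand is repeated in $\phi_\pi$, and none is repeated in $\phi_{\pi^-}$.*

*Then $\pi$ is distinguished if and only if* (Sp) *holds. In cases 2 and 3, this means that $\pi$ is self-dual and all its defects vanish. In case 1, it means that*

$$\pi\cong\sigma\times\sigma^\vee\times u(\delta_1,k_1)\times\dots\times u(\delta_t,k_t),$$

*with $\sigma$ irreducible and each $u(\delta_i,k_i)$ a Speh representation attached to a discrete series $\delta_i$ with symplectic parameter.*

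By [JR], the representations in Theorem B also have linear periods. This appears to be new as well.

We do not classify all distinguished irreducible representations. Theorems A and B leave a gap when orthogonal summands are repeated, and §9 shows that (Sp) is not sufficient in general.

For Theorem B, it is easy to construct a functional on the standard module. The difficulty is to show that it kills the radical. We translate it into a homogeneous functional on a graded module and compute its degree. Positivity of graded decomposition numbers then excludes the other constituents.

## 2. Notation and standard facts

Induction and Jacquet functors $J$ are normalized. A segment is $[a,b]=\{\nu^a\rho,\dots,\nu^b\rho\}$ with $\rho$ unitary cuspidal. It has beginning $a$, end $b$ and centre $(a+b)/2$. On a fixed line, $[a,b]$ *precedes* $[a',b']$, written $\prec$, if $a<a'\le b+1\le b'$.

The *words* of a representation are the sequences of cuspidal representations occurring in its cuspidal Jacquet modules. The representation $Z([a,b])$ has the single word $(a,\dots,b)$, and the essentially square-integrable $\delta([a,b])$ has the reverse word. Words of a product are shuffles of words of the factors.

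Let $\mathrm{rk}_\Delta(\mathfrak n)$ be the number of segments of $\mathfrak n$ containing $\Delta$. Write $\mathfrak n'\le\mathfrak n$ if the supports agree and $\mathrm{rk}_\Delta(\mathfrak n')\ge \mathrm{rk}_\Delta(\mathfrak n)$ for all $\Delta$. In that case $\mathfrak n'$ has at most as many segments as $\mathfrak n$.

**(F1)** [Z] Let $\zeta(\mathfrak n)$ be the product of the $Z(\Delta)$, $\Delta\in\mathfrak n$, in any order in which no segment precedes an earlier one. It has a unique irreducible quotient $Z(\mathfrak n)$, which occurs once. Its other constituents are of the form $Z(\mathfrak n')$ with $\mathfrak n'<\mathfrak n$. The same holds for the product $\lambda(\mathfrak m)$ of the $\delta(\Delta)$ in the opposite order, with quotient $L(\mathfrak m)$.

**(F2)** [BZ, Z] Derivatives are exact, and the derivatives of a product are filtered by products of derivatives. The only nonzero derivative of $Z([a,b])$ of positive order is $Z([a,b-1])$. We have $Z(\mathfrak n)^-=Z(\mathfrak n^-)$, where $[a,b]^-=[a+\frac12,b-\frac12]$ and empty segments are dropped.

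**(F3)** Let $\mathfrak s=\Gamma+\nu\Gamma+\dots+\nu^s\Gamma$. The nonzero derivatives of $Z(\mathfrak s)$ are the $Z(\mathfrak s')$, where $\mathfrak s'$ is obtained by deleting the last element from each of the $j$ lowest segments, for some $j$ [LM1]. If $\Delta$ has the same end as $\nu^s\Gamma$, then $Z(\Delta)\times Z(\mathfrak s)$ is irreducible [T2].

**(F4)** [KL] A ladder representation is $Z(\mathfrak n)$ with the beginnings and the ends of $\mathfrak n$ strictly increasing together. None of its words has two equal adjacent letters.

**(F5)** [JNQ, KR, M2, Hen] A discrete series is distinguished if and only if its parameter is symplectic. For self-dual $\rho$, the parameter of $\delta([-a,a])$ has the same type as $\phi_\rho$ if $a\in\mathbb Z$, and the opposite type otherwise.

## 3. Induced representations

The subscript $(S,\Theta)$ denotes twisted coinvariants. The first lemma is a form of [HV, Theorem 1.2].

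**Lemma 3.1.** *The space $(\sigma\times\tau)_{S,\Theta}$ has a finite filtration whose pieces are quotients of the spaces*

$$\big(J_{2p,j}\sigma\otimes J_{j,2q}\tau\big)_{S_{2p}\times G_j\times S_{2q},\ \Theta\otimes1\otimes\Theta},$$

*where $G_j$ acts diagonally.*

*Proof.* Identify $S$ with the automorphism group of $V=F[\epsilon]^m$, where $\epsilon^2=0$. It has finitely many orbits on $F$-subspaces $W\subset V$. If $W\cap\epsilon V\not\subset\epsilon W$, then $\Theta$ is nontrivial on the intersection of $S$ with the unipotent radical of the parabolic fixing $W$. Such an orbit contributes nothing.

Otherwise we may assume that

$$W=F[\epsilon]^p\oplus F^j\subset F[\epsilon]^p\oplus F[\epsilon]^j\oplus F[\epsilon]^q.$$

The stabilizer in $S$ consists of the block upper triangular matrices with middle block in $G_j$. Its unipotent radical lies in $\ker\Theta$ and surjects onto the product of the two unipotent groups defining the Jacquet modules.

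Let $\alpha,\beta,\gamma$ be the absolute determinants of the diagonal blocks modulo $\epsilon$. The modulus character of the stabilizer is $\alpha^{2(j+q)}\beta^{2(q-p)}\gamma^{-2(p+j)}$. This is the square root of the modulus character of the parabolic of type $(2p,j,j,2q)$. Frobenius reciprocity gives the claim. ∎

**Lemma 3.2.** *If $\zeta(\mathfrak n)$ is distinguished, then $\mathfrak n$ is self-dual. If $\lambda(\mathfrak m)$ is distinguished, then $L(\mathfrak m)$ has symplectic parameter.*

*Proof.* Let $\kappa$ and $\kappa'$ be the least and greatest centres in $\mathfrak n$. Assume $\kappa+\kappa'\le0$; otherwise argue symmetrically with the last factor. Write $\zeta(\mathfrak n)=Z(\Delta)\times\zeta(\mathfrak n-\Delta)$ with $\Delta$ of centre $\kappa$, and apply Lemma 3.1. A proper nonempty initial part of $\Delta$ has negative centre, so its central character excludes it. Two possibilities remain.

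If $j=0$, both $Z(\Delta)$ and $\zeta(\mathfrak n-\Delta)$ are distinguished.

If $p=0$, then $\Delta^\vee$ is tiled by initial parts of segments of $\mathfrak n-\Delta$. The segment supplying the last element of $\Delta^\vee$ has beginning and end at least those of $\Delta^\vee$. Its centre is at most $-\kappa$, so it equals $\Delta^\vee$. Hence $\zeta(\mathfrak n-\Delta-\Delta^\vee)$ is distinguished.

By induction, $\mathfrak n$ consists of dual pairs and of segments with $Z(\Delta)$ distinguished. The same argument with the order reversed applies to $\lambda(\mathfrak m)$. Conclude by [JR] and (F5). ∎

**Lemma 3.3.** *If $\sigma,\tau$ are irreducible and $\tau$ is distinguished, then $\sigma\times\tau\times\sigma^\vee$ is distinguished.*

*Proof.* For $f\in\nu^s\sigma\times\nu^{-s}\sigma^\vee$, consider

$$\int\Big\langle f\begin{pmatrix}0&1\\1&x\end{pmatrix}\Big\rangle\,\psi(-\operatorname{tr}x)\,dx,$$

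where the brackets denote the canonical pairing. By the Iwasawa decomposition and the moderate growth of matrix coefficients, the integrand is $O(\max(1,\|x\|)^{C-2\operatorname{Re}s})$ for $\operatorname{Re}s>0$. So for large $\operatorname{Re}s$ the integral is a Shalika functional. It is nonzero on functions supported in the open cell.

For generic $s$, the factor $\tau$ commutes with the other two. By [M1], the family $\nu^s\sigma\times\tau\times\nu^{-s}\sigma^\vee$ is therefore distinguished for infinitely many values of $z=|\varpi|^s$, where $\varpi$ is a uniformizer.

Let $C$ be the module of coinvariants of this family over $R=\mathbb C[z^{\pm1}]$. Apply Lemma 3.1 with first factor $\nu^s\sigma$, and refine the filtration using composition series of the Jacquet modules of $\sigma,\tau,\sigma^\vee$. If part of $\sigma$ or $\sigma^\vee$ lies in one of the two Shalika blocks, the centre of that block shows that the piece is killed by a nonzero element of $R$. The remaining piece is a quotient of $R\otimes\tau_{S,\Theta}=R$.

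Thus $gC$ is finitely generated for some nonzero $g\in R$. It is not torsion, because $C$ has infinitely many nonzero fibres. So $C$ surjects onto $R$, and all its fibres are nonzero. ∎

**Lemma 3.4.** *Let $Y$ have finite length, and let $\mathfrak n$ be maximal among the multisegments of its constituents. Then $\operatorname{Hom}(\zeta(\mathfrak n),Y)\neq0$.*

*Proof.* Order $\mathfrak n=\Delta_1+\dots+\Delta_t$ by decreasing beginnings, with longer segments first in case of a tie. The Jacquet module of $Z(\mathfrak n)$ contains $\bigotimes Z(\Delta_p)$ as a constituent. So that of $Y$ has an irreducible subrepresentation $\bigotimes\pi_p$ with $\pi_p$ of support $\Delta_p$. Take a word of it, consisting of $t$ blocks. It is a word of some constituent $Z(\mathfrak n')$ of $Y$.

For each $\Delta$, this word has $\mathrm{rk}_\Delta(\mathfrak n')$ disjoint subsequences spelling $\Delta$ in increasing order. By our ordering, each of them ends in a block $\Delta_p\supseteq\Delta$. Hence $\mathfrak n'\ge\mathfrak n$, so $\mathfrak n'=\mathfrak n$, and every block containing $\Delta$ is the last block of one such subsequence.

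Take $\Delta=\Delta_p$. The blocks with index at most $p$ and the same beginning as $\Delta_p$ all contain $\Delta_p$. The subsequences ending in these blocks must also start in them. So one starts in block $p$ and stays there. Thus block $p$ is increasing, and $\pi_p=Z(\Delta_p)$. Second adjointness gives the required map. ∎

The next lemma is the Speh approximation used by Chan [C] to compare left and right derivatives.

**Lemma 3.5.** *Let $\mathfrak s$ be as in* (F3). *Let $\mathfrak y$ lie on the same line and have no end greater than that of $\nu^s\Gamma$. Then $\zeta(\mathfrak y)\times Z(\mathfrak s)$ is a quotient of $\zeta(\mathfrak y+\mathfrak s)$.*

*Proof.* Induct on the number of segments. If some $\Delta\in\mathfrak y$ has the same end as $\nu^s\Gamma$, move $Z(\Delta)$ to the right of $Z(\mathfrak s)$ by (F3). Otherwise, use that $Z(\mathfrak s)$ is a quotient of $Z(\mathfrak s-\nu^s\Gamma)\times Z(\nu^s\Gamma)$. In both cases, apply the induction hypothesis to everything except the last factor. ∎

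## 4. Proof of Theorem A

The following lemma is essentially contained in [M2].

**Lemma 4.1.** *If a representation $\pi$ of $G_{2m}$, $m>0$, is distinguished, then $\pi^{[i]}$ is distinguished for some $i>0$.*

*Proof.* Use the basis $\epsilon e_1,e_1,\dots,\epsilon e_m,e_m$. Let $S'_m$ be the intersection of $S$ with the mirabolic subgroup. Some piece $(\Phi^+)^{i-1}\Psi^+\pi^{(i)}$ of the mirabolic filtration [BZ] has a nonzero $(S'_m,\Theta)$-equivariant functional. A representation $\Psi^+\tau$ has none, since $\Theta$ is nontrivial on the last column.

View $\Phi^+\sigma$ as a sheaf on the nontrivial characters of the last column. The characters compatible with $\Theta$ are the vectors $(0,\xi_1,\dots,0,\xi_{m-1},1)$, and they form one $S'_m$-orbit. The group $S_{2m-2}$ scales the measure $d\xi$ by $\nu^{1/2}$, which cancels the twist in the definition of $\Phi^+$. So a functional on $\Phi^+\sigma$ gives a nonzero $(S_{2m-2},\Theta)$-equivariant functional on $\sigma$. It is also invariant under the odd entries of column $2m-1$.

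If $\sigma=\Psi^+\tau$, this is a Shalika functional on $\nu^{1/2}\tau$. If $\sigma=\Phi^+\sigma'$, the relevant characters are the nonzero vectors $(0,\xi_1,\dots,0,\xi_{m-1})$. They form the orbit $S'_{m-1}\backslash S_{2m-2}$, and the same cancellation gives an $(S'_{m-1},\Theta)$-equivariant functional on $\sigma'$. Induct. ∎

For a sub-multiset $K\subset\mathfrak n$, define $\mathfrak n_K$ by keeping the segments of $K$ and deleting the last element of every other segment.

Order $\mathfrak n$ by increasing ends, and then by increasing beginnings. This order remains admissible after any such deletions. So the derivatives of $\zeta(\mathfrak n)$ are filtered by representations $\zeta(\mathfrak n_K)$. We record two identities:

$$\nu^{1/2}\mathfrak n_K=\mathfrak n^-+\sum_{\Delta\in K}(\nu^{1/2}\Delta-\Delta^-),\tag{1}$$

$$\mathrm{rk}_\Lambda(\mathfrak n_K)=\mathrm{rk}_\Lambda(\mathfrak n_\emptyset)+\#\{\Delta\in K:\Delta\supseteq\Lambda\text{ with the same end}\}.\tag{2}$$

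Let $\pi=Z(\mathfrak n)$ be distinguished, so that $\mathfrak n$ is self-dual. By Lemma 4.1, it suffices to show that no $\pi^{[i]}$ with $i>0$ other than $\pi^-$ is distinguished. Suppose one is, and let $Y$ be its image in $\operatorname{Ind}_S^G\Theta$.

The representation $\nu^{-1/2}Y$ is filtered by quotients of modules $\zeta(\mathfrak n_K)$ with $K\ne\emptyset$. So a maximal constituent has the form $Z(\mathfrak n_K)$. Fix such a $K$. By Lemmas 3.4 and 3.2, $\nu^{1/2}\mathfrak n_K$ is self-dual. Let $l$ be the greatest length of a segment in $K$. For segments $\Delta$ of length $l$, identity (1) gives

$$\Delta\in K\iff\nu^{-1}\Delta^\vee\in K.\tag{3}$$

Let $f(\Delta)$ be the multiplicity of $\Delta$ in $\mathfrak n$.

**Claim.** *If $\Gamma\in K$ has length $l$, $s>0$ and $\nu^s\Gamma\notin K$, then $f(\nu^j\Gamma)<f(\Gamma)$ for some $0<j\le s$.*

Suppose not. Put $h=f(\Gamma)$ and $\mathfrak s=\Gamma+\dots+\nu^s\Gamma$. Write $\mathfrak n=\mathfrak y+h\mathfrak s+\mathfrak x$, where $\mathfrak y$ consists of the remaining segments on this line whose end is less than that of $\nu^s\Gamma$. By Lemma 3.5,

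$$\zeta(\mathfrak y)\times Z(\mathfrak s)^{\times h}\times\zeta(\mathfrak x)$$

is a quotient of $\zeta(\mathfrak n)$, so it surjects onto $\pi$. Hence $\nu^{-1/2}Y$ is filtered by quotients of products

$$\zeta(\mathfrak y')\times Z(\mathfrak s'_1)\times\dots\times Z(\mathfrak s'_h)\times\zeta(\mathfrak x'),\tag{4}$$

with deletions as in (F2) and (F3). Choose a piece that contains $Z(\mathfrak n_K)$. The segments in (4) add up to some $\mathfrak n_{K'}$, and $\mathfrak n_K\le\mathfrak n_{K'}$.

Suppose some $\mathfrak s'_p$ has a kept segment. Then $\nu^s\Gamma\in K'$ by (F3). By (2), $K$ contains a segment containing $\nu^s\Gamma$. By the choice of $l$ this segment is $\nu^s\Gamma$, a contradiction.

So no $\mathfrak s'_p$ has a kept segment, and therefore $\Gamma\notin K'$. By Lemma 3.5, (4) is now a quotient of $\zeta(\mathfrak n_{K'})$. So $Z(\mathfrak n_{K'})$ occurs in $\nu^{-1/2}Y$. Maximality and (2) give $K=K'$, contradicting $\Gamma\in K$. This proves the claim.

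Take a run $\Delta,\nu\Delta,\dots,\nu^{j-1}\Delta$ of segments of length $l$ in $K$, with $\nu^{-1}\Delta,\nu^j\Delta\notin K$. Repeated use of the claim gives $f(\nu^j\Delta)<f(\Delta)$.

By (3), the segments $\nu^{-j}\Delta^\vee,\dots,\nu^{-1}\Delta^\vee$ lie in $K$, while $\Delta^\vee$ does not. So also $f(\Delta^\vee)<f(\nu^{-j}\Delta^\vee)$. Since $\mathfrak n$ is self-dual, these inequalities contradict each other.

Thus $\pi^-$ is distinguished. Property (Sp) follows from Lemma 3.2. ∎

## 5. Counting orthogonal summands

**Lemma 5.1.** *Let $Z(\mathfrak n)=L(\mathfrak m)$ be self-dual and supported on one line. Then $c(\mathfrak m)=c(\mathfrak n)$ if $I=\mathbb Z$, and $c(\mathfrak m)=w(\mathfrak n)-c(\mathfrak n)$ if $I=\frac12+\mathbb Z$.*

*Proof.* Let $Q$ be a self-dual multiset of segments meeting $[-\frac12,\frac12]$. The relation $\prec$ is a partial order on $Q$, and its antichains are the nested families. Let $A_Q$ be a generic matrix supported on the pairs $(\Delta,\Delta')$ with $\Delta\prec\Delta'$. Put $\lambda_j=\operatorname{rk}A_Q^{j-1}-\operatorname{rk}A_Q^j$.

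By the theorem of Gansner and Saks [Gs], $\lambda_1+\dots+\lambda_j$ is the largest size of a union of $j$ antichains. By Greene's theorem [Gr], $(\lambda_j)$ is therefore the RSK shape of the matrix whose $(a,b)$ entry is the multiplicity of $[-a,b]$. This matrix is symmetric, so its trace is the number of odd columns of the shape [Kn]. Hence

$$w(Q)=\lambda_1,\qquad c(Q)=\lambda_1-\lambda_2+\lambda_3-\cdots.\tag{5}$$

Let $Q(\mathfrak n)$ consist of the segments of $\mathfrak n$ meeting $[-\frac12,\frac12]$. Let $V=\bigoplus V_i$ have basis $e_{\Delta,i}$ for $i\in\Delta\in\mathfrak n$, with all other such symbols equal to zero. Put

$$xe_{\Delta,i}=e_{\Delta,i+1},\qquad \xi e_{\Delta',i}=\sum_{\Delta\prec\Delta'}t_{\Delta,\Delta'}e_{\Delta,i-1},$$

with generic coefficients $t$. Then $\xi$ is a generic operator of degree $-1$ commuting with $x$. By [MW], its graded Jordan type is $\mathfrak m$, and the roles of $(x,\mathfrak n)$ and $(\xi,\mathfrak m)$ are symmetric.

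If $I=\mathbb Z$, then $A_{Q(\mathfrak n)}$ is $x\xi=\xi x$ on $V_0$. So it is similar to $A_{Q(\mathfrak m)}$, and (5) gives the result.

Let $I=\frac12+\mathbb Z$. Let $Q'$ consist of the segments of $\mathfrak n$ containing both $\pm\frac12$. With the natural inclusion and projection $V_{-1/2}\xrightarrow{\iota}\mathbb C^{Q(\mathfrak n)}\xrightarrow{p}V_{1/2}$, we have $x=p\iota$ and $A_{Q(\mathfrak n)}=\iota\xi p$. For $j\ge1$ it follows that

$$\operatorname{rk}A_{Q(\mathfrak n)}^j=\operatorname{rk}\xi(x\xi)^{j-1}|_{V_{1/2}},\qquad \operatorname{rk}A_{Q'}^{j-1}=\operatorname{rk}x(\xi x)^{j-1}|_{V_{-1/2}}.$$

The second equality holds because a chain whose top member contains $-\frac12$ and whose bottom member contains $\frac12$ lies in $Q'$.

Exchanging roles in the first equality gives $\operatorname{rk}A_{Q(\mathfrak m)}^j=\operatorname{rk}A_{Q'}^{j-1}$. By (5), $c(\mathfrak m)=w(\mathfrak m)-c(\mathfrak n)$. Finally,

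$$w(\mathfrak n)=2\dim V_{1/2}-\operatorname{rk}x|_{V_{-1/2}}-\operatorname{rk}\xi|_{V_{1/2}}=w(\mathfrak m).\qquad∎$$

**Corollary 5.2.** *For such $\pi=Z(\mathfrak n)$, one of $\phi_\pi,\phi_{\pi^-}$ has exactly $e(\mathfrak n)$ irreducible orthogonal summands, and the other has none.*

*Proof.* Apply (F5) and Lemma 5.1 to $\pi$ and $\pi^-$. If $I=\frac12+\mathbb Z$, then $c(\mathfrak n^-)=c(\mathfrak n)$. If $I=\mathbb Z$, passing to $\mathfrak n^-$ lowers both $w$ and $c$ by the multiplicity of $[0,0]$. ∎

## 6. From Shalika functionals to Hecke algebras

Fix a self-dual line $(\rho,I)$, with $\rho$ a representation of $G_d$. **In this section we exclude the case where $\rho$ is symplectic and $I=\mathbb Z$.** Thus no cuspidal representation on the line is distinguished. Let $n=2k$, and let $\pi$ be a representation of $G_{nd}$ of finite length supported on the line.

### 6.1. The Hecke algebra

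Let $P=MU$ be the upper parabolic of type $(d,\dots,d)$. Let $\tilde\rho$ be compactly induced from an irreducible constituent of $\rho|_{\ker\nu}$. Then $\operatorname{End}(\tilde\rho)=\mathbb C[X^{\pm1}]$. Put $\mathcal P_n=\operatorname{Ind}_{P^-}\tilde\rho^{\otimes n}$. By Bernstein's theory and [Hei], the functor

$$\mathcal N(\pi)=\operatorname{Hom}_M(\tilde\rho^{\otimes n},J_P\pi)=\operatorname{Hom}(\mathcal P_n,\pi)$$

is an equivalence from the Bernstein block onto modules over the affine Hecke algebra $H_n$. Here

$$(T_j-q)(T_j+1)=0,\qquad T_jX_jT_j=qX_{j+1},$$

with $q>1$ depending on $\rho$. The element $T_j$ comes from the corresponding Levi subgroup with one block $G_{2d}$. The letter $\nu^i\rho$ corresponds to $X=q^i$. Writing $\circ$ for induction of modules, we have $\mathcal N(\pi_2\times\pi_1)=\mathcal N(\pi_1)\circ\mathcal N(\pi_2)$.

### 6.2. Constant terms

We adapt the construction of Kato–Takano [KT] and Lagier [La]. Order the blocks of $F[\epsilon]^{kd}$ as

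$$\epsilon V_1,\dots,\epsilon V_k,V_k,\dots,V_1,\qquad V_j=F^d.$$

Let $a_j$ act by $\varpi$ on the first $j$ blocks, by $\varpi^{-1}$ on the last $j$, and trivially on the others. We have $\operatorname{Lie}S+\operatorname{Lie}P^-=\mathfrak{gl}_{nd}$ over the integers of $F$. So small principal congruence subgroups satisfy $K=(K\cap S)(K\cap P^-)$ and $\Theta|_{K\cap S}=1$.

Let $\ell$ be a Shalika functional on $\pi$, and let $U_j=e_K\pi(a_j)e_K$. These operators commute. For $v\in\pi^K$ and $i_j\ge0$, the vector $\prod a_j^{i_j}v$ is fixed by $K\cap P^-$. Hence

$$\ell\big(\textstyle\prod a_j^{i_j}v\big)=\ell\big(\prod U_j^{i_j}v\big).$$

For $D\subset\{1,\dots,k\}$, set $i_j=0$ for $j\notin D$. When the other $i_j$ are large, this function is an exponential polynomial. Define $\ell_D(v)$ as the value of that exponential polynomial at $0$. Equivalently, $\ell_D(v)=\ell(\prod_{j\in D}E_jv)$, where $E_j$ is the Fitting projection onto the part of $\pi^K$ on which $U_j$ is invertible.

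The first description shows that $\ell_D$ is independent of $K$, natural in $\pi$, and equivariant under the centralizer in $S$ of the $a_j$, $j\in D$. The second shows that it factors through the Jacquet module defined by these $a_j$, and that constant terms may be taken in stages, in any order. Put $\ell_\infty=\ell_{\{1,\dots,k\}}$.

**Lemma 6.1.** *If $\ell\ne0$, then $\ell_\infty\ne0$.*

*Proof.* By induction on the middle block, it suffices to show $\ell_{\{1\}}\ne0$. By naturality we may replace $\pi$ by an irreducible subrepresentation of its image in $\operatorname{Ind}_S^G\Theta$. We may then pull $\ell$ back to a representation $\tau\times\nu^i\rho$. Realize this as induced from the stabilizer $Q\supset P^-$ of the sum of all blocks except $\epsilon V_1$.

Since $\nu^i\rho$ is cuspidal and not distinguished, only the open orbit $QS$ contributes in Lemma 3.1. On that orbit, $\ell$ is the integral of a nonzero functional $\mu$ on the inducing representation. This $\mu$ factors through the Jacquet module defined by $a_1$.

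Choose $y$ with $\mu(y)\ne0$. For small $K$, let $f_y$ be the $K$-invariant function supported on $QK$ with $f_y(1)=y$. Then $\ell(f_y)$ is a fixed positive multiple of $\mu(y)$. The Iwahori factorization gives $U_1f_y=f_{y'}$, where $y'$ equals a fixed positive multiple of $a_1y$ in the Jacquet module. Since $a_1$ acts invertibly there, $\ell(U_1^if_y)$ is an exponential polynomial for all $i\ge0$. Therefore

$$\ell_{\{1\}}(f_y)=\ell(f_y)\neq0.\tag{6}$$

∎

### 6.3. The relations

The $G_d$-coinvariants of $\tilde\rho\otimes\tilde\rho$ are free of rank one over $\mathbb C[X^{\pm1}]$, and $X\otimes X$ acts trivially on them. Fix a generator. For $u\in\mathcal N(\pi)$, evaluate $\ell_\infty\circ u$ on $k$ copies of this generator, placed in the positions $(j,n+1-j)$.

This defines a linear form $B$ on $\mathcal N(\pi)$, which determines $\ell_\infty$. Write $Bh$ for $u\mapsto B(hu)$. Then $BX_jX_{n+1-j}=B$.

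**Lemma 6.2.** *Let $\eta=-1$ if $\rho$ is orthogonal and $\eta=q$ if $\rho$ is symplectic. After multiplying $B$ by a rational function of the $X_j$, independent of $(\pi,\ell)$ and invertible on $\mathcal N(\pi)$, we have*

$$BX_jX_{n+1-j}=B,\qquad BT_j=BT_{n-j}\ \ (j<k),\qquad BT_k=\eta B.\tag{7}$$

*Proof.* **The case $j<k$.** Take the constant term along $a_j$ last. This reduces us to a $G_{2d}$-invariant pairing on a tensor product $\pi_1\otimes\pi_2$. Its constant term is Casselman's pairing.

Frobenius reciprocity gives a natural isomorphism $(\mathcal P_2\otimes\pi_2)_{G_{2d}}\cong\mathcal N(\pi_2)$ on the whole block. By the computation leading to (6), $B(u_1\otimes u_2)$ is obtained by pulling the pairing back along $u_1:\mathcal P_2\to\pi_1$ and evaluating it on $u_2$.

Each $h\in H_2$ acts on $\mathcal P_2$. So it gives a natural endomorphism of $\mathcal N$, that is, an element $h'\in H_2$. We obtain an anti-homomorphism $h\mapsto h'$ with

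$$B(hu_1\otimes u_2)=B(u_1\otimes h'u_2),\qquad X_1'=X_2^{-1},\quad X_2'=X_1^{-1}.$$

There is also an anti-involution with these values on the $X_i$ that fixes $T$. Hence $T'=\alpha(T)$ for an endomorphism $\alpha$ of $H_2$ fixing $A=\mathbb C[X_1^{\pm1},X_2^{\pm1}]$.

Let $s$ be the transposition. The elements $h$ with $hf=s(f)h$ for all $f\in A$ form $A\varphi$, where $\varphi=(X_2-X_1)T-(q-1)X_2$. So $\alpha(\varphi)=g\varphi$ with $g\in A$. Since $0\ne\varphi^2\in A$, we get $g\,s(g)=1$. Since $\alpha(T)\in H_2$, we get $g=1$ on $X_1=X_2$. Thus $g$ is a power of $X_1/X_2$, and $\alpha$ is conjugation by a power of $X_2$.

Multiplying $B$ by a suitable monomial in $X_{k+2},\dots,X_n$ therefore gives $BT_j=BT_{n-j}$ for all $j<k$.

**The case $j=k$.** Take the constant term along $a_k$ last. This reduces us to $n=2$. Consider the right $H_2$-module $\mathcal M=(\mathcal P_2)_{S,\Theta}$. The open orbit and our chosen generator define an element $v\in\mathcal M$. The computation (6) gives $B(u)=\ell(u(v))$. So any relation satisfied by $v$ is satisfied by $B$.

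By Lemma 3.1, $\mathcal M/vA$ is supported at the finitely many points where both twists of $\rho$ are distinguished. None of these lies on our line. By Lemma 3.3, $\mathcal M$ has infinite support. Hence $vA\cong\mathbb C[X^{\pm1}]$, with $X_1=X=X_2^{-1}$. Moreover $\mathcal M=vA$ after localizing at any central character $\{q^i,q^{-i}\}$ with $i\in I$.

The space $v\,\mathbb C(X)$ has dimension two over $\mathbb C(X+X^{-1})$. The relation $TX_1T=qX_2$ shows that $T$ is not scalar on it. Choose $f\ne0$ with $vf(T-\eta)=0$. Multiplying $f$ by a rational function of $X+X^{-1}$, we arrange that $vf$ is regular and has nonzero image in the fibre of $\mathcal M$ at each central character above.

The image of $vfA$ in this two-dimensional fibre is an $H_2$-submodule. Suppose it is proper. Then $i=\pm\frac12$, and the quotient is the character on which $T$ takes the eigenvalue other than $\eta$. The corresponding representation of $G_{2d}$ is then distinguished.

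For orthogonal $\rho$ this representation is $Z([-\frac12,\frac12])$, contradicting Theorem A and (F5). For symplectic $\rho$ it is $\delta([-\frac12,\frac12])$, contradicting (F5). So $f$ has no zero or pole on $q^I$.

Multiplying $B$ by $\prod_{a\le k}f(X_a)$ gives the last relation and preserves the others. ∎

**Convention.** If $\rho$ is symplectic, we now twist $\mathcal N$ by the automorphism $T_j\mapsto q-1-T_j$, $X_j\mapsto X_j^{-1}$. This negates all letters. In both cases, (7) then holds with $\eta=-1$.

### 6.4. Homogeneous relations

On the generalized eigenspace of a word $\mathbf i=(i_1,\dots,i_n)$, write $X_j=q^{i_j}e^{y_j}$ with $y_j$ nilpotent. In the polynomial representation,

$$T_j+1=C(X_j/X_{j+1})(1-s_j),\qquad C(x)=\frac{q-x}{1-x}.$$

For $i\in\mathbb Z$, write $C(q^ie^y)=y^{m_i}u(q^ie^y)$ with $u$ invertible. Here $m_0=-1$, $m_1=1$, and all other $m_i$ are zero. Put

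$$t_j=u(X_j/X_{j+1})^{-1}(T_j+1),\qquad\tau_j=\gamma_j-t_j,$$

where on the word $\mathbf i$ we set

$$\gamma_j=\begin{cases}0&i_j=i_{j+1},\\ y_j-y_{j+1}&i_j=i_{j+1}+1,\\1&\text{otherwise.}\end{cases}$$

The word projections, the $y_j$ and the $\tau_j$ are the standard generators of the quiver Hecke algebra of type $A$, as one sees in the polynomial representation. This is the isomorphism of [BK, R], and it is compatible with induction. The algebra is graded: $y_j$ has degree $2$, and $\tau_j$ has degree $-2$, $1$ or $0$ according as $|i_j-i_{j+1}|$ is $0$, $1$ or larger.

Call a linear form $B$ on a module a *mirror functional* if:

- **(M1)** it is supported on words with $i_{n+1-j}=-i_j$ for all $j$, and $B(y_j+y_{n+1-j})=0$;
- **(M2)** $B\tau_j=B\tau_{n-j}$ for $j\ne k$;
- **(M3)** $B\tau_k=B\gamma_k$.

**Proposition 6.3.** *There is a natural injection $\ell\mapsto B_\ell$ from Shalika functionals on $\pi$ to mirror functionals on $\mathcal N(\pi)$. In particular, $\ell$ kills a subrepresentation if and only if $B_\ell$ kills the corresponding submodule.*

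*Proof.* Take $B$ as in (7), and put $B_\ell=B\Omega$, where

$$\Omega=\prod_{a<b\le k}u(X_a/X_b)\prod_{a\le b\le k}u(X_aX_b).$$

Injectivity follows from Lemma 6.1, and (M1) follows from (7). Let $*$ be the substitution $X_a\mapsto X_{n+1-a}^{-1}$, so that $Bg=Bg^*$ for functions $g$ of the $X_a$.

For $j<k$, write $\Omega=u(X_j/X_{j+1})\Omega_j$. Then $\Omega_j$ is symmetric in $X_j,X_{j+1}$, and

$$B_\ell t_{n-j}=B(T_{n-j}+1)\Omega_j^*=B\Omega_j^*(T_j+1)=B\Omega_j(T_j+1)=B_\ell t_j.$$

Since (M1) gives $B_\ell\gamma_j=B_\ell\gamma_{n-j}$, we obtain (M2).

Modulo $X_kX_{k+1}=1$, the function $\Omega$ is $u(X_k/X_{k+1})$ times a function symmetric in $X_k,X_{k+1}$. So $B(T_k+1)=0$ gives $B_\ell t_k=0$, which is (M3). ∎

## 7. Weights of mirror functionals

In a graded module, define the *weight* of a homogeneous vector with word $\mathbf i$ to be

$$\text{its degree}\ +\ \#\{j\le k:i_j=-\tfrac12\}.$$

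Relations (M1)–(M3) are homogeneous for the weight. For (M3), the only cases to check are $(i_k,i_{k+1})=(\frac12,-\frac12)$, where both sides raise the weight by $2$, and $(-\frac12,\frac12)$, where both preserve it. So the weight components of a mirror functional are mirror functionals. If $B\neq0$ is supported in one weight, denote that weight by $\operatorname{wt}B$.

For a multisegment $\mathfrak a$ on $I$, let $N^\uparrow(\mathfrak a)$ be the $\circ$-product of the one-dimensional modules with words $(a,\dots,b)$, for $[a,b]\in\mathfrak a$, taken in order of decreasing centres. Let $N^\downarrow(\mathfrak a)$ be the product with words $(b,\dots,a)$, in order of increasing centres. In both cases, shift degrees up by $\sum_\Delta\binom{\mu_\Delta}2$, where $\mu_\Delta$ is the multiplicity of $\Delta$.

These are the proper standard modules for convex orders refining the order by centres. We use the following theorem.

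**(F6)** [VV, Ka, BKM] Each of these modules has a simple head whose graded dimension is symmetric about $0$. Every other composition factor is such a simple module shifted up by a *strictly positive* degree.

This is the triangularity of the dual PBW basis with respect to the dual canonical basis.

**Lemma 7.1.** *Let $B\ne0$ be a mirror functional on $E\circ N$, where $E$ has words of length $a\ge1$. Suppose that either*

1. *no word of $E$ has a nonempty final block with sum zero, or*
2. *$E$ is one-dimensional with word $(-b,-b+1,\dots,b)$.*

*Then $a\le k$, and $B$ is nonzero on $E\boxtimes N$.*

*Proof.* We have $E\circ N=\bigoplus\tau_w(E\boxtimes N)$, where $w$ runs over shuffles. A shuffle is determined by the set $W=w(\{1,\dots,a\})$. Filter by the length of $w$. Modulo lower terms, the $\tau_j$ satisfy the braid relations, and a product of them vanishes unless it is a reduced expression of a shuffle.

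Choose $w$ of least length such that $B(\tau_wv)\ne0$ for some word vector $v\in E\boxtimes N$. Among these, minimize $\sum_{i\in W,\,i>k}i$.

Suppose $j\notin W$ and $j+1\in W$, and write $w=s_jw'$ with $w'$ shorter. By (M3) and minimality, $j\ne k$. By (M2), $B(\tau_{n-j}\tau_{w'}v)\ne0$. So $s_{n-j}w'$ is a shuffle of the same length as $w$, which means that $n-j\in W$ and $n-j+1\notin W$. If $j>k$, this shuffle contradicts the second minimality condition. Hence $j<k$.

It follows that $W\cap(k,n]=(k,k+p]$ for some $p\ge0$. It also follows that the only possible such $j$ is $k-p$, with $p>0$. Therefore either $w=1$ and $a\le k$, as required, or

$$W=[1,a-2p]\cup(k-p,k+p]\quad\text{with }p>0.$$

In the latter case, (M1) shows that the last $2p$ letters of a word of $E$ have sum zero. This is impossible under hypothesis 1.

Under hypothesis 2 it forces $a=2p$, and the two middle letters of $\tau_wv$ are $(-\frac12,\frac12)$. Then (M3) gives $B(\tau_wv)=B(\tau_k\tau_wv)$. Modulo terms shorter than $w$, we have $\tau_k\tau_wv=\tau_w\tau_pv=0$. This is again a contradiction. ∎

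Let $b(\mathfrak a)$ be the number of segments containing both $\pm\frac12$. It is zero if $I=\mathbb Z$. Let $D(\mathfrak a)$ be the multiplicity of $-\frac12$ in the support.

**Proposition 7.2.** *Let $\mathfrak a$ be self-dual, and let $B\ne0$ be a homogeneous mirror functional.*

1. *On $N^\uparrow(\mathfrak a)$, we have $\operatorname{wt}B\ge b(\mathfrak a)/2$, with equality if $c(\mathfrak a)=0$.*
2. *On $N^\downarrow(\mathfrak a)$, with $I=\frac12+\mathbb Z$, we have $\operatorname{wt}B=D(\mathfrak a)-\frac12\big(b(\mathfrak a)+c(\mathfrak a)\big)$.*

*Proof.* **Removing segments with nonzero centre.** Suppose the greatest centre $\kappa$ is positive. Write $N^\uparrow(\mathfrak a)=E\circ N^\uparrow(\mathfrak a^\circ)\circ E'$, where $E$ and $E'$ collect the segments of centres $\kappa$ and $-\kappa$. Segments with equal centres are unlinked. So $E$ and $E'$ are simple, with symmetric graded dimensions.

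By Lemma 7.1, $B$ is nonzero on $E\boxtimes(N^\uparrow(\mathfrak a^\circ)\circ E')$. By (M1), the letters opposite to $E$ have mean $-\kappa$. They form a union of final parts of segments. Each such part has mean at least $-\kappa$, with equality only for a whole segment of $E'$. Hence $B$ is nonzero on $E\boxtimes N^\uparrow(\mathfrak a^\circ)\boxtimes E'$.

Fixing a homogeneous middle vector gives a homogeneous pairing of $E$ with $E'$. By (M1) and (M2), its radicals are submodules. So it is perfect if it is nonzero. By the symmetry of the graded dimensions, it pairs degree $j$ with degree $-j$.

Fixing suitable outer vectors now gives a nonzero mirror functional $B^\circ$ on $N^\uparrow(\mathfrak a^\circ)$ with

$$\operatorname{wt}B=\operatorname{wt}B^\circ+\#\{\text{segments of }E\text{ containing }-\tfrac12\}.\tag{8}$$

The same argument proves (8) for $N^\downarrow$, where $E$ has centre $-\kappa$.

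**Proof of 1.** A segment with positive centre that contains $-\frac12$ also contains $\frac12$. So (8) proves the equality, and reduces the inequality to the case where all centres are zero.

In that case let $\Gamma$ be the first segment, $\mu$ its multiplicity, and $E$ its one-dimensional module. By Lemma 7.1, $B$ is nonzero on $E\boxtimes N$, where $N$ is the product of the other segments. The letters opposite to $E$ have support $\Gamma$. They have sum zero, so they come from whole segments, hence from one other copy of $\Gamma$.

The relevant part of the Mackey filtration [BKM, §2] therefore has pieces $E\boxtimes N^\uparrow(\mathfrak a-2\Gamma)\boxtimes E$. Moving $\Gamma$ past a copy of itself has degree $-2$. Moving it past a different segment of centre zero has degree $0$. So each piece is shifted by at least

$$\binom\mu2-\binom{\mu-2}2-2(\mu-2)=1.$$

The first step of the filtration on which $B$ is nonzero gives a mirror functional $B^\circ$ on $N^\uparrow(\mathfrak a-2\Gamma)$. It satisfies (8) with $\ge$ in place of equality. Induction proves 1.

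**Proof of 2.** Suppose all centres are zero. Then $N^\downarrow(\mathfrak a)$ is simple and has a weakly decreasing word. It is therefore the head of $N^\uparrow(\mathfrak b)$, where $\mathfrak b$ is the support of $\mathfrak a$ split into singletons. By part 1, $\operatorname{wt}B=0$.

In general, (8) now shows that $\operatorname{wt}B$ is the number of segments with negative centre containing $-\frac12$. This number is $D-c-(b-c)/2$. ∎

## 8. Proof of Theorem B

Factor $\pi$ according to cuspidal lines. The lines that are not self-dual contribute a factor $\sigma\times\sigma^\vee$, which is distinguished by Lemma 3.3. By [M1] and Corollary 5.2, we may assume that $\pi=Z(\mathfrak n)=L(\mathfrak m)$ lies on one self-dual line and that $e(\mathfrak n)=0$.

For self-dual $\mathfrak a$, our conventions give:

| Line | Representation | Image under $\mathcal N$ |
|---|---|---|
| $\rho$ orthogonal | $\zeta(\mathfrak a)$ | $N^\uparrow(\mathfrak a)$ |
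| $\rho$ symplectic, $I=\frac12+\mathbb Z$ | $\lambda(\mathfrak a)$ | $N^\uparrow(\mathfrak a)$ |
| $\rho$ symplectic, $I=\frac12+\mathbb Z$ | $\zeta(\mathfrak a)$ | $N^\downarrow(\mathfrak a)$ |

Fix a row, and write $\Sigma(\mathfrak a)$ and $N(\mathfrak a)$ for its entries.

**Lemma 8.1.** *Let $\ell\ne0$ be a Shalika functional on $\Sigma(\mathfrak a)$ with $B_\ell$ homogeneous. Let $Y$ be the corresponding image in $\operatorname{Ind}_S^G\Theta$. If $\mathfrak a'\ne\mathfrak a$ and $\operatorname{Hom}(\Sigma(\mathfrak a'),Y)\ne0$, then $\mathfrak a'$ is self-dual, and $N(\mathfrak a')$ has a nonzero mirror functional of weight less than $\operatorname{wt}B_\ell$.*

*Proof.* Self-duality follows from Lemma 3.2. By Proposition 6.3, $\mathcal N(Y)$ is the quotient of $N(\mathfrak a)$ by the largest submodule killed by $B_\ell$. So it is graded, and $B_\ell$ is nonzero on each of its nonzero submodules.

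Take a nonzero homogeneous map $N(\mathfrak a')\to\mathcal N(Y)$, of degree $h$. By (F6), $h>0$. The pullback of $B_\ell$ is nonzero and has weight $\operatorname{wt}B_\ell-h$. ∎

### Case 1: $\rho$ is orthogonal, or $I=\frac12+\mathbb Z$

If $\rho$ is orthogonal, use the first row with $\mathfrak a=\mathfrak n$. Otherwise use the second row with $\mathfrak a=\mathfrak m$. By Lemma 5.1, $c(\mathfrak a)=0$ in both cases.

Splitting $\mathfrak a$ by the sign of the centre shows that $\Sigma(\mathfrak a)$ has a quotient $\sigma\times\sigma^\vee$ with $\sigma$ irreducible. By Lemma 3.3 it has a Shalika functional $\ell\ne0$. By Proposition 7.2, $B_\ell$ is homogeneous of weight $b(\mathfrak a)/2$.

Let $Y$ be as in Lemma 8.1. If $Y$ were reducible, it would have an irreducible subrepresentation with multisegment $\mathfrak a'<\mathfrak a$. Lemma 8.1 and Proposition 7.2 would give $b(\mathfrak a')<b(\mathfrak a)$. But $\mathfrak a'<\mathfrak a$ implies $b(\mathfrak a')\ge b(\mathfrak a)$. Hence $Y=\pi$, and $\pi$ is distinguished.

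### Case 2: $\rho$ is symplectic and $I=\mathbb Z$

Here $w(\mathfrak n)=c(\mathfrak n)$. We pass to the half-integral line by putting $[a,b]^+=[a-\frac12,b+\frac12]$. The representation $Z(\mathfrak n^+)$ need not be distinguished, so we use a larger quotient of $\zeta(\mathfrak n^+)$.

Write $\mathfrak n=\mathfrak u+\mathfrak v+\mathfrak u^\vee$, where $\mathfrak v$ consists of the segments containing $0$ and $\mathfrak u$ has negative support. Then $e(\mathfrak v^+)=0$, so $Z(\mathfrak v^+)$ is distinguished by Case 1. By Lemma 3.3, so is the quotient

$$\Pi=Z(\mathfrak u^+)\times Z(\mathfrak v^+)\times Z(\mathfrak u^+)^\vee$$

of $\zeta(\mathfrak n^+)$. Let $\ell\ne0$ be a Shalika functional on $\Pi$, and let $Y$ be the image of $\Pi$ in $\operatorname{Ind}_S^G\Theta$. Viewed on $N^\downarrow(\mathfrak n^+)$, the functional $B_\ell$ is homogeneous by Proposition 7.2. Let $t$ be the number of segments of $\mathfrak n$.

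**Claim.** *$Z(\mathfrak n^+)$ is the only constituent of $Y$ with $t$ segments.*

Otherwise choose a maximal constituent $Z(\mathfrak p)$ of the radical of $Y$ that has $t$ segments. By Lemma 3.4, $\operatorname{Hom}(\zeta(\mathfrak p),Y)\ne0$. Lemma 8.1 and Proposition 7.2 give

$$b(\mathfrak p)+c(\mathfrak p)>b(\mathfrak n^+)+c(\mathfrak n^+).$$

The representation $Z(\mathfrak p^-)$ is a constituent of

$$\Pi^{[td]}=Z(\mathfrak u)\times Z(\mathfrak v)\times Z(\mathfrak u)^\vee.$$

So $\mathfrak p^-$ and $\mathfrak n$ have the same support. Counting its zeros gives $b(\mathfrak p)=b(\mathfrak n^+)$. Therefore

$$c(\mathfrak p^-)>c(\mathfrak n)=w(\mathfrak n).$$

Now $Z(\mathfrak p^-)$ has a word with $c(\mathfrak p^-)$ consecutive zeros. Indeed, the product of its segments of centre zero is irreducible and has such a word. By Frobenius reciprocity, this product is a tensor factor of a constituent of a Jacquet module of $Z(\mathfrak p^-)$.

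On the other hand, by Dilworth's theorem $\mathfrak v$ is a sum of $w(\mathfrak n)$ ladders, and $Z(\mathfrak v)$ occurs in their product. By (F4), no word of $Z(\mathfrak v)$ has more than $w(\mathfrak n)$ consecutive zeros. The same holds for $\Pi^{[td]}$, because $\mathfrak u$ contains no zero. This contradiction proves the claim.

The claim gives $Y^{[td]}=\pi$. By Lemma 4.1, some $Y^{[i]}$ with $i>0$ is distinguished. By Lemma 3.2, a corresponding multisegment $\nu^{1/2}(\mathfrak n^+)_K$ is self-dual.

Since $\mathfrak n^+$ has no singletons, identity (1) shows that the sum of the centres of this multisegment is $|K|/2$. Self-duality forces $K=\emptyset$. So $i=td$, and $\pi$ is distinguished. ∎

## 9. Proof of Theorem C, and an example

Condition (Sp) is necessary by Theorem A. The explicit conditions in Theorem C are sufficient by Theorem B, Lemma 3.3 and [M1]. Here $u(\delta,k)$ with $\delta$ symplectic satisfies the hypothesis of Theorem B, because $u(\delta,k)^-=u(\delta,k-1)$ and the only possible self-dual summand of their parameters is $\phi_\delta$. It remains to derive the explicit conditions from (Sp).

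**Case 3.** In a symplectic parameter, each irreducible orthogonal summand has even multiplicity. So none occurs in $\phi_\pi$ or $\phi_{\pi^-}$. By Corollary 5.2, all defects vanish.

**Case 2.** Fix a self-dual line. By (Sp) and Corollary 5.2, the defects of $\mathfrak n,\mathfrak n^{--},\mathfrak n^{----},\dots$ are all even. They are eventually zero, and all these multisegments are regular. So it suffices to show that $[a,b]\mapsto[a+1,b-1]$ changes the defect by at most one.

For orthogonal $\rho$, regularity implies that at most one segment of centre zero disappears.

For symplectic $\rho$, consider the segments that cease to meet $[-\frac12,\frac12]$. By regularity, those with nonzero centre form at most one dual pair. This pair is not nested, so removing it lowers $w$ by at most one and does not change $c$. The only other possible loss is $[0,0]$ or $[-\frac12,\frac12]$. That segment is contained in all the remaining ones, so removing it does not change $w-c$.

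Hence all defects vanish.

**Case 1.** By [T1], $\pi$ is uniquely a product of representations $\nu^\alpha u(\delta,k)$, with $\delta$ a unitary discrete series and $|\alpha|<\frac12$. Since $\pi$ is self-dual, the factors that are not self-dual occur in dual pairs.

For orthogonal $\delta$, let $m_k$ be the multiplicity of $u(\delta,k)$ in this product. The multiplicity of $\phi_\delta$ in the parameter of the $j$-th iterated highest derivative is $m_{j+1}+m_{j+3}+\cdots$. By (Sp) all these sums are even, so every $m_k$ is even. Thus $\pi$ has the stated form. ∎

**Example: (Sp) is not sufficient in general.** Take $\rho$ to be the trivial character of $G_1$, and put

$$\sigma=Z([-2,-2]+[-1,1]+[2,2])=L([-2,-1]+[0,0]+[1,2]).$$

The representation $\pi=\mathbf 1_{G_3}\times\sigma$ of $G_8$ is irreducible, by the criterion of [LM2] for a product with a segment representation. Its parameter is symplectic. So are those of $\pi^-=\mathbf 1_{G_2}\times\mathbf 1_{G_2}$ and $\pi^{--}=\mathbf 1_{G_1}\times\mathbf 1_{G_1}$.

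If $\pi$ were distinguished, Lemma 3.1 would force $\sigma$ to have a word beginning with $(-1,0,1)$. But $2$ comes before $1$ in every word of $\sigma$. So $\pi$ satisfies (Sp) and has no Shalika model.
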